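# Arrangements of Pseudocircles: Straight Paths and Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum number of triangular cells in simple arrangements of pairwise intersecting pseudocircles when digons are allowed. Felsner and Scheucher (2017) proved that there are at least $2n/3$ triangles and conjectured that there are at least $n-1$.

First, we prove the conjecture for all cylindrical arrangements, where it is tight. We also prove it for every arrangement in which some pseudocircle has a side that contains no lens. The general case remains open.

Second, we show that $n$ bi-infinite curves in general position, any two of which cross once or twice, form at least $n-2$ bounded triangles. This extends the theorem of Roberts for lines and the theorem of Felsner and Kriegel for pseudolines. With three crossings per pair there may be no triangle at all.

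The proofs use paths in the dual graph that enter and leave each cell through disjoint edges. These paths also give an exact formula for the number of triangles of an arbitrary intersecting arrangement of pseudocircles.

**Keywords.** arrangement of pseudocircles – triangle – digon – cylindrical arrangement – arrangement of pseudoparabolas – Roberts' theorem

## 1 Introduction

An *intersecting arrangement of pseudocircles* is a finite set $\mathcal A$ of simple closed curves on the sphere, any two of which have exactly two common points, both of them crossings. All arrangements in this article are *simple*: no point lies on three curves. The curves cut the sphere into vertices, edges and cells. Cells with two and three edges are *digons* and *triangles*, and their numbers are denoted by $p_2$ and $p_3$. The arrangement is *cylindrical* if it has two cells that are separated by every pseudocircle.

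Lower bounds on the number of triangles are among the oldest results on arrangements. Roberts [10] stated in 1889 that $n$ lines in general position form at least $n-2$ bounded triangles; see Shannon [11] for a proof. Levi [9] found $n$ triangles in every projective arrangement of $n\ge 4$ pseudolines. Felsner and Kriegel [4] extended Roberts' bound to simple Euclidean arrangements of pseudolines. The corresponding questions for pseudocircles go back to Grünbaum [8].

### 1.1 Triangles in arrangements with digons

For digon-free intersecting arrangements the minimum is known. Snoeyink and Hershberger [12] proved $p_3\ge 4n/3$, and Felsner, Roch and Scheucher [5] showed that $\lceil 4n/3\rceil$ is attained for every $n\ge 6$.

If digons are allowed, there can be fewer triangles. Felsner and Scheucher [6] proved that every pseudocircle of an intersecting arrangement with $n\ge3$ is incident to at least two triangles, which gives $p_3\ge 2n/3$. They also constructed arrangements with $n-1$ triangles and verified the following conjecture for $n\le 7$. It is restated in [5].

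**Conjecture 1** (Felsner and Scheucher [6]). *Every simple intersecting arrangement of $n\ge 3$ pseudocircles has at least $n-1$ triangles.*

To our knowledge, $2n/3$ was the best known bound even for cylindrical arrangements. We settle this case.

**Theorem 2.** *Every simple cylindrical intersecting arrangement of $n\ge 3$ pseudocircles has at least $n-1$ triangles.*

Theorem 2 comes from a bound that holds in all intersecting arrangements. Let $\Delta$ be a closed disc whose boundary avoids the vertices and meets the pseudocircles only in crossings. We call $\Delta$ *lens-free* if

- every pseudocircle is either disjoint from $\Delta$ or meets it in a single arc with both ends on the boundary, and
- no two pseudocircles cross twice inside $\Delta$.

**Theorem 3.** *Let $\mathcal A$ be a simple intersecting arrangement of pseudocircles. If a lens-free disc $\Delta$ meets $m$ pseudocircles, then at least $m-2$ triangles of $\mathcal A$ are disjoint from $\Delta$.*

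So Conjecture 1 holds whenever some lens-free disc meets all pseudocircles and a triangle. Here is a second class of arrangements, defined without reference to a cylinder, for which the conjecture follows.

**Corollary 4.** *Let $\mathcal A$ be a simple intersecting arrangement of $n\ge3$ pseudocircles. Suppose that some pseudocircle has a side in which no two of the others cross twice. Then $p_3\ge n-1$.*

### 1.2 Curves that cross once or twice

The same argument extends Roberts' theorem.

**Theorem 5.** *Every simple arrangement of $n\ge2$ bi-infinite simple curves in the plane, in which any two curves meet in one or two points and cross there, has at least $n-2$ bounded triangles.*

The curves need not be $x$-monotone. If every pair crosses once, Theorem 5 is the theorem of Felsner and Kriegel. If the curves are $x$-monotone and every pair crosses twice, it is a bound for intersecting arrangements of *pseudoparabolas*. Neither the bounds nor the restriction to two crossings can be improved.

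**Proposition 6.** *For every $n\ge3$ there exist*

1. *a simple cylindrical intersecting arrangement of $n$ pseudocircles with exactly $n-1$ triangles;*
2. *a simple intersecting arrangement of $n$ pseudoparabolas with exactly $n-2$ bounded triangles;*
3. *a simple arrangement of $n$ bi-infinite $x$-monotone curves, any two crossing exactly three times, with no bounded triangle.*

Parts 1 and 2 use a finger construction as in [6] and are included for completeness.

Our main tool is the notion of a *straight path*. This is a walk from cell to cell that always leaves a cell through an edge that has no vertex in common with the edge through which it entered. The formal definition is in Section 2. Such a walk cannot pass through a digon or a triangle. Straight paths determine the number of triangles exactly.

**Theorem 7.** *In every simple intersecting arrangement of $n\ge3$ pseudocircles, the maximum number of edges no two of which lie on a common straight path equals $p_3+4$.*

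### 1.3 Related Work and Discussion

Felsner and Kriegel [4] assign each bounded edge of a pseudoline arrangement to one of its two cells. They choose the side on which the two pseudolines through its endpoints cross, and they show that only a triangle can receive three edges. We keep this counting scheme. Their rule is not available when two curves cross twice, so we replace it by a rule that compares lengths of straight paths. The idea of following such paths was suggested by Garside's theory of divisibility of positive braids [7], but no braids are needed in the proofs.

The topological ingredient, Lemma 8, is a close relative of the sweeping lemma of Snoeyink and Hershberger [12]. We give a direct proof.

Felsner and Scheucher [6] obtained $2n-4$ triangles under the assumption that an additional pseudocircle separates the two crossings of every pair. In that situation both sides of the additional curve are lens-free, so their result also follows from Theorem 3. The point of Theorem 3 is that one side is enough, while pairs of curves may cross twice on the other side.

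Cylindrical arrangements were the decisive first step for two related problems. Agarwal et al. [2] proved Grünbaum's bound $p_2\le 2n-2$ for this class, and Ackerman et al. [1] later adapted their method to prove it in general. Alves Radtke et al. [3] derived the connectivity of the flip graph of intersecting arrangements from the cylindrical case.

We have not been able to take the corresponding second step. Conjecture 1 remains open for general arrangements, and for them we do not improve the bound $2n/3$. Our results show that a counterexample must be non-cylindrical, and that each side of each of its pseudocircles must contain both crossings of some pair. By Theorem 7, the conjecture is equivalent to a positive answer to the following question.

**Problem 1.** Does every simple intersecting arrangement of $n\ge3$ pseudocircles have $n+3$ edges no two of which lie on a common straight path?

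## 2 Straight paths

We work in two settings. The first is a simple intersecting arrangement of at least three pseudocircles on the sphere.

The second is a *disc arrangement*. It consists of at least two curves in a closed disc $D$ with boundary $K$. Each curve is either a simple closed curve in the interior of $D$ or a *chord*, that is, a simple arc that meets $K$ exactly in its two endpoints. Any two curves have one or two common points. These points are crossings in the interior of $D$, and no point lies on three curves.

In a disc arrangement, a cell is *inner* if its closure avoids $K$, and *outer* otherwise. An edge is *inner* if both of its endpoints are crossings. On the sphere, all cells and edges are called inner.

Every curve separates the sphere or the disc, so the two sides of an edge belong to different cells. Since the union of the curves is connected, inner cells are open discs. The boundary of an inner cell is a cycle. Indeed, if a vertex occurred twice on it, there would be a simple closed curve that avoids $K$ and is crossed exactly once by some curve of the arrangement, which is impossible. Consecutive edges of this cycle lie on different curves.

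A *straight path* is a sequence
$$e_1,f_1,e_2,f_2,\dots,f_{k-1},e_k \qquad (k\ge1)$$
of inner edges $e_i$ and inner cells $f_i$ such that

- $e_i$ and $e_{i+1}$ are edges of $f_i$ without a common vertex, and
- $f_{i-1}\neq f_i$ for $1<i<k$.

The reverse of a straight path is straight. Two straight paths that leave an edge $e$ on opposite sides combine to a straight path through $e$.

Suppose that the cells $f_1,\dots,f_{k-1}$ are distinct. A *drawing* of the path is a simple arc that crosses $e_1,\dots,e_k$ in this order, runs through $f_i$ between $e_i$ and $e_{i+1}$, and meets the curves nowhere else. We require its initial and final parts to lie outside $f_1,\dots,f_{k-1}$.

**Lemma 8.** *Let $\pi$ be a drawing of a straight path with $k\ge2$ edges and distinct cells $f_1,\dots,f_{k-1}$. Let $\Omega$ be a closed disc bounded by $\pi$ and an arc $I$. Suppose that $I$ is contained in $K$, or in a cell different from $f_1,\dots,f_{k-1}$. Then $\Omega$ contains an entire curve of the arrangement that is disjoint from $\pi$.*

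*Proof.* The arc $\pi$ cuts each cell $f_i$ into two parts. The part in $\Omega$ is bounded by a subarc of $\pi$, by parts of $e_i$ and $e_{i+1}$, and by a path of complete edges, which we call *roof edges*. There is at least one roof edge, because $e_i$ and $e_{i+1}$ have no common vertex.

For each roof edge of $f_i$, draw an arc inside this part of $f_i$ from a point of $\pi$ to an interior point of the roof edge. We call these arcs *probes*, and we draw them pairwise disjoint. A probe meets the curves only in its last point, its *tip*. Since consecutive edges of a cell lie on different curves, we have the following.

$(\ast)$ If $e$ is $e_i$ or $e_{i+1}$, then the probe of $f_i$ that starts closest to $e$ has its tip on a curve different from the curve containing $e$.

A *region* is either $\Omega$ or a closed disc in $\Omega$ that is bounded by a subarc of $\pi$, a probe, and an arc of a curve, and that meets $\pi$ only in this subarc. The intersection of a region $R$ with $\pi$ is its *base*. A *piece* of $R$ is the closure of a component of the intersection of a curve with the interior of $R$. Thus a piece is a closed curve or an arc with both ends on the boundary of $R$. A *probe of $R$* is a probe that lies in the interior of $R$, apart from its starting point.

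**Claim 1.** *If a region $R$ has a probe, then it has a probe whose tip lies on a piece of $R$ that avoids the base.*

*Proof of Claim 1.* We use induction on the number of probes of $R$. Suppose that the claim fails for $R$.

Then the tip of every probe $r$ of $R$ lies on a piece $x_r$ that is an arc with at least one end on the base. This arc cuts $R$ into two discs. Let $N_r$ be the one that contains $r$. Let $S_r$ be the other one, the *shadow* of $r$. Fix a parametrization of $\pi$, and choose $r$ so that the intersection of $S_r$ with the base has minimum total length. Write $x=x_r$.

Starting at the first point of $r$, walk along the base until an end $p$ of $x$ is met for the first time. This is possible in at least one of the two directions. The part of the base just traversed, the probe $r$, and the arc of $x$ from the tip of $r$ to $p$ bound a region $Q\subseteq N_r$.

The point $p$ lies on one of the edges $e_j$. Just before reaching $p$, the walk is in one of the cells $f_i$. By $(\ast)$, the probe of this cell that starts closest to $p$ does not end on the curve containing $x$. So it is different from $r$, it starts between $r$ and $p$, and it is a probe of $Q$.

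All probes of $Q$ are probes of $R$, and $r$ is not among them. By induction, $Q$ has a probe $s$ whose tip lies on a piece $w$ of $Q$ that avoids the base of $Q$. This piece is contained in $x_s$, so it is not a closed curve. No curve crosses $r$, so both ends of $w$ lie on $x$.

The arcs $x_s$ and $x$ cross at the two ends of $w$. Since two curves cross at most twice, they have no further common point. Hence $x_s\setminus w$ lies in $S_r$.

The arc $w$ cuts $N_r$ into two parts. One of them, call it $B$, is bounded by $w$ and a subarc of $x$, and it avoids the base. The other part contains $s$, and its interior is disjoint from $x_s$. So this other part lies in $N_s$. It follows that
$$S_s\subseteq S_r\cup B .$$
In particular, every point of the base that lies in $S_s$ also lies in $S_r$.

Finally, $p$ does not lie on $x_s$, and the points of the base of $Q$ close to $p$ lie in $N_s$. So a whole neighborhood of $p$ in $R$ lies in $N_s$. On the other hand, $S_r$ contains a segment of the base that ends at $p$. Thus $S_s$ meets the base in a set of smaller length than $S_r$ does. This contradicts the choice of $r$. $\triangle$

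Apply Claim 1 to $\Omega$, which has a probe because $k\ge2$. We obtain a piece of $\Omega$ that avoids $\pi$. It is either a closed curve or an arc with both ends on $I$. In the second case $I\subseteq K$, and the piece is a chord. In both cases it is an entire curve of the arrangement. $\square$

**Lemma 9.** *Consider an intersecting arrangement on the sphere, or a disc arrangement without closed curves. Then no straight path contains a cell twice or an edge twice.*

*Proof.* Suppose that $f_i=f_j$ with $i<j$ and $j-i$ minimal. Then $j\ge i+2$. Draw the straight path $e_{i+1},f_{i+1},\dots,e_j$, and close the drawing by an arc $I$ inside $f_i$. This gives a simple closed curve.

On the sphere, Lemma 8 applies to both sides of this curve. It yields two disjoint pseudocircles, which is impossible. In a disc arrangement, Lemma 8 yields a curve of the arrangement in the enclosed disc. This curve avoids $K$, so it is closed, again a contradiction.

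Now suppose that $e_i=e_j$ with $i<j$. Then $j\ge i+2$, so $f_i$ and $f_{j-1}$ are distinct, and they are the two cells incident to this edge. Hence $e_i,f_i,\dots,f_{j-1},e_j,f_i,e_{i+1}$ is a straight path that contains a cell twice. We have just excluded this. $\square$

## 3 Proof of Theorem 3 and Theorem 5

Both theorems follow from the next lemma.

**Lemma 10.** *Consider a disc arrangement with $m$ chords in which no straight path contains a cell twice. Then at least $m-2$ inner cells are triangles.*

*Proof.* We may assume $m\ge3$. Let $V$, $E$ and $F$ be the numbers of crossings, inner edges and inner cells.

The crossings and the inner edges form a plane graph. This graph is connected because any two curves cross. One of its faces contains $K$, and its other faces are exactly the inner cells. So $F=E-V+1$. Each chord has two edges that end on $K$, so $4V=2E+2m$. Together these give
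$$E=2F+m-2. \tag{1}$$

We will assign every inner edge to an incident inner cell so that a cell that is not a triangle receives at most two edges. A triangle receives at most three. By (1), there are then at least $m-2$ triangles.

**Claim 1.** *There is no straight path $e_1,f_1,\dots,e_k$ that has an outer cell before $e_1$ and an outer cell after $e_k$. For $k=1$, this means that no inner edge lies between two outer cells.*

*Proof of Claim 1.* Suppose that there is such a path. Its cells are distinct. Draw it, and extend the two ends of the drawing through the two outer cells to $K$. If these cells coincide, the two extensions can still be chosen disjoint. The resulting arc $\pi$ cuts $D$ into two discs.

Each of these discs contains an entire curve that avoids $\pi$. For $k\ge2$ this is Lemma 8. For $k=1$, each disc contains an endpoint of $e_1$, and we take the other curve through that endpoint. The two curves obtained in this way are disjoint, a contradiction. $\triangle$

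Let $e$ be an inner edge and let $f$ be a cell incident to $e$. Put $\ell(e,f)=\infty$ if $f$ is outer, or if some straight path starting with $e,f$ has an outer cell after its last edge. Otherwise, let $\ell(e,f)$ be the maximum number of edges of a straight path that starts at $e$ and continues, if at all, through $f$. This number is finite, because straight paths do not repeat cells.

By Claim 1, at least one of the two values belonging to $e$ is finite. Assign $e$ to the incident cell with the smaller value, breaking ties arbitrarily. This cell is inner.

**Claim 2.** *Any two edges assigned to the same cell have a common vertex.*

*Proof of Claim 2.* Suppose that $e$ and $e'$ are assigned to $f$ and have no common vertex. Let $g$ and $g'$ be the other cells incident to $e$ and $e'$, respectively.

A straight path that leaves $e'$ on the side of $g'$ remains straight when we put $e,f$ in front of it. Hence
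$$\ell(e,f)\ \ge\ 1+\ell(e',g')\ \ge\ 1+\ell(e',f).$$
By symmetry, $\ell(e',f)\ge 1+\ell(e,f)$. Both values are finite, so this is a contradiction. $\triangle$

A cycle of length at least four does not have three edges that pairwise share a vertex. A digon has only two edges. Hence only a triangle can receive more than two edges. $\square$

**Theorem 3.** *Let $\mathcal A$ be a simple intersecting arrangement of pseudocircles. If a lens-free disc $\Delta$ meets $m$ pseudocircles, then at least $m-2$ triangles of $\mathcal A$ are disjoint from $\Delta$.*

*Proof.* We may assume $m\ge3$. Let $D$ be the closure of the complement of $\Delta$. Any two pseudocircles cross at most once in $\Delta$, so they cross once or twice in $D$. Thus $\mathcal A$ induces a disc arrangement in $D$ with $m$ chords.

The inner cells of this disc arrangement are cells of $\mathcal A$ disjoint from $\Delta$. Its straight paths are straight paths of $\mathcal A$, so by Lemma 9 they do not repeat cells. Now apply Lemma 10. $\square$

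**Theorem 5.** *Every simple arrangement of $n\ge2$ bi-infinite simple curves in the plane, in which any two curves meet in one or two points and cross there, has at least $n-2$ bounded triangles.*

*Proof.* Restrict the arrangement to a topological disc that contains all bounded cells and all crossings in its interior and meets each curve in a single arc. This gives a disc arrangement with $n$ chords and no closed curves. Its inner cells are the bounded cells. Apply Lemmas 9 and 10. $\square$

## 4 Arrangements with $n-1$ triangles

### 4.1 Proof of Theorem 2 and Corollary 4

We use the standard representation of cylindrical arrangements [2]; see also [5, Section 1.1]. *Every simple cylindrical intersecting arrangement is isomorphic to an arrangement on the cylinder $S^1\times\mathbb R$ in which each pseudocircle is the graph of a continuous function $S^1\to\mathbb R$.* Here the two ends of the cylinder are closed up by one point each.

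**Theorem 2.** *Every simple cylindrical intersecting arrangement of $n\ge 3$ pseudocircles has at least $n-1$ triangles.*

*Proof.* Represent the arrangement on the cylinder. Consider a vertical segment that avoids the vertices and joins the top cell to the bottom cell. It crosses every pseudocircle exactly once. A thin neighborhood of the segment is therefore a lens-free disc that meets all $n$ pseudocircles.

By Theorem 3 there are at least $n-2\ge1$ triangles. Let $T$ be one of them, and now choose the vertical segment so that it meets $T$. Theorem 3 gives $n-2$ triangles that are disjoint from this segment. Together with $T$, these are $n-1$ triangles. $\square$

*Proof of Corollary 4.* Let $C$ be a pseudocircle with a side in which no two of the others cross twice. Let $D$ be the closure of its other side. The remaining $n-1$ pseudocircles form a disc arrangement in $D$ that consists of chords only. By Lemmas 9 and 10, it has at least $n-3$ inner triangles. None of them is incident to $C$.

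By [6], every pseudocircle of an intersecting arrangement with $n\ge3$ is incident to at least two triangles. Adding two triangles incident to $C$ gives $p_3\ge n-1$. $\square$

### 4.2 Proof of Proposition 6

We describe arrangements of $n$ $x$-monotone curves by words in the letters $\sigma_1,\dots,\sigma_{n-1}$. The letter $\sigma_i$ stands for a crossing of the curves that currently occupy positions $i$ and $i+1$ from the top.

The bounded cells correspond to pairs of consecutive occurrences of a letter $\sigma_i$. The number of edges of such a cell is $2$ plus the number of letters $\sigma_{i-1}$ and $\sigma_{i+1}$ between the two occurrences.

*Proof of Proposition 6.* For $2\le j\le n$ let
$$W_j=\sigma_{j-1}\sigma_{j-2}\cdots\sigma_1\,\sigma_1\cdots\sigma_{j-2}\sigma_{j-1}.$$
In $W_j$, curve $j$ moves up through all curves above it and then returns. So any two curves cross exactly twice in the word $W=W_2W_3\cdots W_n$.

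The two occurrences of $\sigma_i$ inside one factor $W_j$ bound a digon if $i=1$, and a quadrangle otherwise. The last occurrence of $\sigma_i$ in $W_j$ and its first occurrence in $W_{j+1}$ bound a triangle if $j=i+1$, and a quadrangle if $j>i+1$. Hence $W$ has exactly $n-2$ bounded triangles. This proves part 2.

Now close $W$ up around a cylinder. The top cell has $2n-2\ge4$ edges, and the bottom cell is a digon. For each $i$ there is one more cell, between the last and the first occurrence of $\sigma_i$. It has three edges for $i=1$, five edges for $1<i<n-1$, and four edges for $i=n-1$. So there are $n-1$ triangles in total. This proves part 1.

For part 3, take a word that describes a simple arrangement of $n$ pseudolines, and replace every letter $\sigma_i$ by $\sigma_i\sigma_i\sigma_i$. Any two curves now cross three times. The new bounded cells are digons. An old bounded cell with $2+t$ edges, where $t\ge1$, now has $2+3t\ge5$ edges. So no bounded cell is a triangle. $\square$

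## 5 Proof of Theorem 7

**Theorem 7.** *In every simple intersecting arrangement of $n\ge3$ pseudocircles, the maximum number of edges no two of which lie on a common straight path equals $p_3+4$.*

*Proof.* Call a set of edges *independent* if no two of them lie on a common straight path. Let $E$ and $F$ be the numbers of edges and cells. Euler's formula gives $E=2F-4$. Give capacity $3$ to each triangle and capacity $2$ to every other cell. The total capacity is
$$2F+p_3=E+p_3+4. \tag{2}$$

**Claim 1.** *Every independent set $X$ has at most $p_3+4$ edges.*

*Proof of Claim 1.* Let $f$ be a cell incident to an edge $e$. Put $\ell(e,f)=\infty$ if some straight path starting with $e,f$ contains an edge of $X$ after its first edge. Otherwise, let $\ell(e,f)$ be the maximum number of edges of a straight path that starts at $e$ and continues, if at all, through $f$.

By Lemma 9 and the independence of $X$, both values belonging to $e$ are finite if $e\in X$, and at least one is finite if $e\notin X$. Assign each edge of $X$ to both of its cells. Assign every other edge to an incident cell with the smaller value.

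Suppose that two edges $e,e'$ without a common vertex are assigned to the same cell $f$. Since $\ell(e,f)$ and $\ell(e',f)$ are finite, neither edge belongs to $X$. The inequalities from Claim 2 in the proof of Lemma 10 now apply and give a contradiction.

Hence the edges assigned to a cell pairwise share a vertex, and no cell exceeds its capacity. By (2), we obtain $E+|X|\le E+p_3+4$. $\triangle$

**Claim 2.** *There is an independent set of $p_3+4$ edges.*

*Proof of Claim 2.* Take the assignment from Claim 1 for $X=\emptyset$. Each cell now fills its unused capacity by *marking* some of its edges that are not assigned to it. It does so in such a way that all edges assigned to it or marked by it pairwise share a vertex. For a digon or a triangle, these are all of its edges. For a larger cell, they are two consecutive edges.

An edge can be marked only by the incident cell to which it is not assigned. So by (2), exactly $p_3+4$ edges are marked.

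Consider a straight path. Call one of its edges *forward* if it is assigned to the cell after it, and *backward* otherwise. A forward edge can be marked only by the cell before it, and a backward edge only by the cell after it.

If $e_i$ is forward, then so is $e_{i+1}$, because these two edges cannot both be assigned to $f_i$. Thus all backward edges precede all forward edges.

Let $e_i$ be a marked forward edge with $i>1$. It is marked by $f_{i-1}$ and has no vertex in common with $e_{i-1}$. So $e_{i-1}$ is neither assigned to $f_{i-1}$ nor marked by $f_{i-1}$. This means that $e_{i-1}$ is backward and unmarked.

Hence the only forward edge that can be marked is the first one. By symmetry, the only backward edge that can be marked is the last one. We have just seen that these two are not both marked. So every straight path contains at most one marked edge. $\triangle$

The two claims prove the theorem. $\square$

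## References

[1] E. Ackerman, G. Damásdi, B. Keszegh, R. Pinchasi, R. Raffay. The maximum number of digons formed by pairwise intersecting pseudocircles. In *Proc. SoCG 2025*, LIPIcs 332, 2:1–2:14, 2025. arXiv:2412.10023.

[2] P. K. Agarwal, E. Nevo, J. Pach, R. Pinchasi, M. Sharir, S. Smorodinsky. Lenses in arrangements of pseudo-circles and their applications. *J. ACM* 51(2), 139–186, 2004.

[3] Y. Alves Radtke, S. Felsner, J. Obenaus, S. Roch, M. Scheucher, B. Vogtenhuber. Flip graph connectivity for arrangements of pseudolines and pseudocircles. In *Proc. SODA 2024*. arXiv:2310.19711.

[4] S. Felsner, K. Kriegel. Triangles in Euclidean arrangements. *Discrete Comput. Geom.* 22, 429–438, 1999.

[5] S. Felsner, S. Roch, M. Scheucher. Arrangements of pseudocircles: On digons and triangles. *Computing in Geometry and Topology* 3(1), 2024. arXiv:2208.12110.

[6] S. Felsner, M. Scheucher. Arrangements of pseudocircles: Triangles and drawings. *Discrete Comput. Geom.* 65, 261–278, 2021. arXiv:1708.06449.

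[7] F. A. Garside. The braid group and other groups. *Quart. J. Math. Oxford* 20, 235–254, 1969.

[8] B. Grünbaum. *Arrangements and Spreads*. CBMS Regional Conference Series in Mathematics 10, AMS, 1972.

[9] F. Levi. Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade. *Ber. Math.-Phys. Kl. Sächs. Akad. Wiss. Leipzig* 78, 256–267, 1926.

[10] S. Roberts. On the figures formed by the intercepts of a system of straight lines in a plane, and on analogous relations in space of three dimensions. *Proc. London Math. Soc.* 19, 405–422, 1889.

[11] R. W. Shannon. Simplicial cells in arrangements of hyperplanes. *Geom. Dedicata* 8, 179–187, 1979.

[12] J. Snoeyink, J. Hershberger. Sweeping arrangements of curves. In *Discrete and Computational Geometry*, DIMACS Series 6, AMS, 309–349, 1991.
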